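# A Circulating-Current Phase from Repulsive Interactions in a Copper-Oxide Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** A model of spin-1/2 holes on the CuO$_2$ lattice, with real nearest-neighbor hopping and short-range repulsions between occupation numbers, is proved to have a circulating-current phase at positive temperature. The phase has the pattern proposed by Varma. It breaks time reversal and four-fold rotation, and preserves their product and all translations. The model includes the axial copper orbital and lies in a tuned but open region of strong coupling at one hole per cell. The currents are aligned by the mutual avoidance of virtual charge-transfer excitations, for either sign of the oxygen-oxygen hopping. No mean-field approximation is made.

## Introduction

The pseudo-gap region of the cuprate phase diagram has long been suspected of hiding a broken symmetry. Varma [1] proposed that currents circulate in the four O-Cu-O triangles of every cell, in the pattern now called $\Theta_I$. He obtained this state by a mean-field decoupling of the Cu-O repulsion in the three-orbital model. A second pattern, $\Theta_{II}$, was introduced later [2]. The question considered here is whether repulsion between charges can produce such a phase when all fluctuations are included.

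Calculations on small clusters find no such order [3]. Variational Monte Carlo finds $\Theta_{II}$ when apical oxygens are added or the sign of the O-O hopping is reversed [4]. Other current patterns have been found by numerical or renormalization-group methods in ladders, in bilayers, at quadratic band touchings and on the kagome lattice [5]. Closest to the present work are the studies of weakly coupled plaquettes by Yao, Tsai and Kivelson and by Pujari and Henley [6]. They represent the current by a pseudospin, and the latter authors adjust interactions to disfavor its competitors. Those treatments use lattices with artificially weakened bonds and stop at a low-order effective Hamiltonian. I know of no proof of either of Varma's phases in a copper-oxide model with density interactions.

I give such a proof for $\Theta_I$, on the uniform lattice and in infinite volume. The model contains, besides $d,p_x,p_y$, the axial orbital $s$ of Andersen *et al.* [7]. The order parameter is the complex orbital $d\pm is$, of a kind discussed for manganites [8]. The coupling that orders it is a lattice relative of nondissipative Coulomb drag [9]. I also show that the original mean-field state is not the Hartree-Fock minimum for unfrustrated hopping.

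## The Model

Copper atoms sit at $r\in\mathbb Z^2$ and oxygens at the bond midpoints $j$. Write $j\sim r$ for adjacency, and let $\eta_j=+1$ on horizontal bonds and $-1$ on vertical bonds. In hole notation, with a suitable choice of orbital signs,

$$K=-\sum_{j\sim r,\,\sigma}p^\dagger_{j\sigma}\,(t_{pd}\,d_{r\sigma}+\eta_jt_{sp}\,s_{r\sigma})-t_{pp}\sum_{\langle jk\rangle,\,\sigma}p^\dagger_{j\sigma}p_{k\sigma}+{\rm H.c.}\tag{1}$$

Let $n_r=n^d_r+n^s_r$ and $m_r=\sum_{j\sim r}n_j$. With spin sums understood, define

$$X_r=d^\dagger_rs_r+s^\dagger_rd_r,\qquad Y_r=-i(d^\dagger_rs_r-s^\dagger_rd_r),\qquad Z_r=n^d_r-n^s_r .$$

Complex conjugation $\mathcal T$, which is time reversal up to a spin rotation, reverses $Y$. The four-fold rotation $C_4$ reverses $X$ and $Y$.

Choose units in which the charge-transfer energy is $\Delta=3$. In terms of a small parameter $\lambda>0$, set

$$\theta\equiv\frac{t_{pp}}{2\Delta}=\pm\lambda,\qquad \epsilon=\lambda^2,\qquad t_{pd}=\frac{\epsilon\Delta_d}{2},\qquad t_{sp}=\frac{\epsilon\Delta_s}{2},\tag{2}$$

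where $\Delta_d=\Delta-2t_{pp}$ and $\Delta_s=\Delta+2t_{pp}$. The Hamiltonian, with the chemical potential included, is

$$H=K+UC+H_1+H_2 .\tag{3}$$

The strong repulsions act within each CuO$_4$ unit:

$$C=\tfrac12\sum_r\big[n_r(n_r-1)+m_r(m_r-1)+(n_r+m_r-1)(n_r+m_r-2)\big].\tag{4}$$

Each summand, including the factor $\frac12$, is a non-negative integer. It vanishes exactly when $(n_r,m_r)$ is $(1,0)$, $(0,1)$ or $(1,1)$. Next,

$$H_1=\Delta\sum_jn_j+W,\qquad W=\sum_{\{j,k\}}W_{jk}\,n_jn_k .\tag{5}$$

For oxygens with no common copper neighbor, $W_{jk}=2\Delta$ at distances $1$ and $\sqrt2$, and $W_{jk}=2\Delta/3$ at distance $\sqrt{10}/2$. All other $W_{jk}$ vanish. Thus $H_1$ also has integer spectrum.

The last term is a small adjustment:

$$\begin{aligned}H_2={}&\lambda W+\sum_{\{r,r'\}}\big[w_{r'-r}(n_r-1)(n_{r'}-1)+\epsilon^4z_{r'-r}Z_rZ_{r'}\big]\\&+\epsilon^2\sum_{r,j}\big[v_{j-r}Z_r+\bar v_{j-r}(n_r-1)\big]n_j+\sum_r\big[\epsilon^2(\Delta_dn_r^d+\Delta_sn_r^s)+\epsilon^4hZ_r\big].\end{aligned}\tag{6}$$

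The coefficients have the symmetry of the square. Up to that symmetry, they vanish except as follows:

- $w_R$ and $z_R$ are present for $R=(1,0),(1,1),(2,0),(2,1)$.
- $v$ takes values $v_1,v_2,v_3$ at $(\frac12,0),(\frac32,0),(\frac32,1)$.
- $\bar v=1$ at $(\frac32,0)$ and $(\frac32,1)$.

They are fixed below as analytic functions of $\lambda$, with $w_R=2\Delta\lambda+O(\lambda^2)$, $v_i=O(\lambda)$ and $z_R,h=O(1)$. For small $\lambda$, therefore, every interaction in $H$ is a repulsion between two orbital occupation numbers, of range at most $\sqrt5$.

**Result.** *There are positive constants $\lambda_0,c_1,\dots,c_4$ such that the following holds for $0<\lambda<\lambda_0$, $U\ge\lambda^{-10}$ and either sign of $t_{pp}$.*

*(i) For $c_1\lambda^{11}\le T\le c_2\lambda^{10}$, $H$ has two infinite-volume Gibbs (KMS) states $\omega_\pm$ with exponentially decaying connected correlations. Each is invariant under translations, spin rotations, reflections in the Cu-O axes, and $C_4\mathcal T$. They are exchanged by $C_4$ and by $\mathcal T$.*

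*(ii) In $\omega_\pm$ every O-O bond carries the hole current*

$$I=\pm\tfrac12\,\mu\,t_{pp}\,\epsilon^2,\qquad 0.9\le\mu\le1.1,\tag{7}$$

*from its $p_y$ end to its $p_x$ end. A current $2I$ enters each copper from each $p_x$ neighbor and leaves toward each $p_y$ neighbor. This is the $\Theta_I$ pattern.*

*(iii) For $c_3\lambda^{10}\le T\le c_4$, the boundary conditions that select $\omega_\pm$ give one and the same state, which carries no current.*

*(iv) These statements persist when the couplings are changed by at most $\lambda^{11}$, keeping the symmetries of $H$.*

Below, $c$ denotes constants independent of $\lambda$, $U$ and the volume.

## Mean-Field Theory with Three Orbitals

Before proving this, I explain why the argument of Ref. [1] is not enough. Omit $s$, and take $t_{pd}>0$ and $t_{pp}\ge0$, the sign of the direct O-O hopping. Allow any on-site interactions and any repulsions $V_b\ge0$ on the Cu-O and O-O bonds.

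Consider Slater determinants that are invariant under translations, spin rotations and the two axial reflections, and that have at most one occupied Bloch orbital $u(k)$ per momentum and spin. The state of Ref. [1] is of this type. Use the true atomic positions in the Fourier transform, and put $u=0$ at empty momenta. By the reflections, the bond amplitudes per spin are the zone averages

$$\chi_x=\langle c_x\bar u_du_x\rangle,\qquad\chi_y=\langle c_y\bar u_du_y\rangle,\qquad\chi_{pp}=\langle c_xc_y\bar u_xu_y\rangle,$$

where $c_{x,y}=\cos(k_{x,y}/2)\ge0$. By Wick's theorem the energy per cell is a function of the orbital occupations, plus

$$-\sum_b\big(4t_b\,{\rm Re}\,\chi_b+2V_b|\chi_b|^2\big).\tag{8}$$

Replace each component of $u$ by its modulus. The occupations do not change, and each $\chi_b$ becomes a real number at least as large as $|\chi_b|$. The energy drops strictly if any $\chi_b$ was not real. A current-carrying state of this class is therefore never the minimum, at any interaction strength. The competing state uses the real, fully symmetric exchange channel, which Ref. [1] sets aside.

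## Coupling between the Current Loops

Return to Eq. (3). In this section the lattice is a fixed large torus, and $H$ is projected onto $C=0$. Both restrictions are removed in the next section.

Let $P$ project onto the states with one hole on each copper and none on oxygen. Call a hole that has moved from its copper to an adjacent oxygen an *exciton*. By Eq. (4), a set of excitons has $C=0$ exactly when the occupied bonds have no common endpoint.

Such configurations are closed under the allowed hops. The far end of an exciton's bond is an occupied copper, which the hole cannot enter. The hole also cannot leave its own CuO$_4$ unit, which would then be empty. It can only move around its own copper or return to it. Each hole thus keeps a copper label. Ordering the creation operators by this label removes all fermion signs, and spin drops out.

On the ring of oxygens $E,W,N,S$ an exciton has Hamiltonian $\Delta-t_{pp}A$, where $A$ is the adjacency matrix of the ring. The orbitals $d$ and $s$ couple to its eigenvectors $\frac12(1,1,1,1)$ and $\frac12(1,1,-1,-1)$, with amplitudes $-\epsilon\Delta_d$ and $-\epsilon\Delta_s$. The corresponding eigenvalues are $\Delta_d$ and $\Delta_s$. Let $b_r$ map $d_r,s_r$ to these two vectors.

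Expand in $\epsilon$, treating it for the moment as independent of $\lambda$. A state $\psi$ in the range of $P$ is dressed to

$$\psi+\epsilon\sum_rb_r\psi+O(\epsilon^2).\tag{9}$$

The second-order energy $-\epsilon^2\sum_r(\Delta_dn^d_r+\Delta_sn^s_r)$ is cancelled by Eq. (6). Odd orders vanish, since $p\to-p$ reverses $\epsilon$.

At fourth order, consider two coppers separated by $R$. Put $B=A\otimes1+1\otimes A$, so that two free excitons have Hamiltonian $H_o=2\Delta(1-\theta B)$. At ring positions $\alpha,\beta$ they are either forbidden or interact with energy $\mathcal W_{\alpha\beta}=(1+\lambda)W_{\alpha\beta}+w_R$. Let $G_R$ be the inverse of $H_o+\mathcal W$ on the allowed positions, extended by zero.

The level shift in Eq. (6), evaluated in the one-exciton part of Eq. (9), contributes $\epsilon^4H_o$ for this pair. The two-exciton intermediate states contribute $-\epsilon^4H_oG_RH_o$. There are no normalization terms, because the second order vanishes. The pair interaction is therefore

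$$\epsilon^4\,(b\otimes b)^\dagger M_R\,(b\otimes b),\qquad M_R=H_o-H_oG_RH_o .\tag{10}$$

The only other fourth-order terms are those containing $v$, $z$ and $h$. The $\bar v$ term needs two excitons and first enters at order $\epsilon^6$.

Define the diagonal operator $g$ by $g_{\alpha\beta}=\mathcal W_{\alpha\beta}/(2\Delta+\mathcal W_{\alpha\beta})$, with $g_{\alpha\beta}=1$ at forbidden positions. With $\bar g=1-g$ one has $2\Delta G_R=\bar g+\theta\bar gB\bar g+\theta^2\bar gB\bar gB\bar g+\cdots$, and so

$$M_R=2\Delta\big[g-\theta\,gBg-\theta^2\,gB\bar gBg+O(\theta^3)\big].\tag{11}$$

Only four classes of $R$ have $g\neq0$. At $\lambda=w_R=0$ the values of $4g_{\alpha\beta}$ are as follows. Rows refer to the copper at $0$ and columns to the copper at $R$, both in the order $E,W,N,S$.

$$\underset{R=(1,0)}{\begin{pmatrix}4&4&4&4\\0&4&1&1\\1&4&2&2\\1&4&2&2\end{pmatrix}}\quad\underset{R=(1,1)}{\begin{pmatrix}2&2&1&4\\0&2&0&1\\1&4&2&2\\0&1&0&2\end{pmatrix}}\quad\underset{R=(2,0)}{\begin{pmatrix}0&4&1&1\\0&0&0&0\\0&1&0&0\\0&1&0&0\end{pmatrix}}\quad\underset{R=(2,1)}{\begin{pmatrix}0&2&0&1\\0&0&0&0\\0&1&0&0\\0&0&0&0\end{pmatrix}}\tag{12}$$

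The map $b$ sends the eigenvectors of $X$ to $|x\rangle=(E+W)/\sqrt2$ and $|y\rangle=(N+S)/\sqrt2$. Each factor $B$ changes the type, $x$ or $y$, of exactly one exciton. Since Eq. (10) is real and symmetric, it is a combination of $Y\otimes Y$ and products of $1,X,Z$.

The coefficient of $Y\otimes Y$ is $\frac12\epsilon^4\big(\langle yx|M_R|xy\rangle-\langle yy|M_R|xx\rangle\big)$. Both excitons change type, so the $\theta^2$ term of Eq. (11) is the first to contribute. It gives $-\frac14\Delta\epsilon^4\theta^2(F_R^\times-F_R^\parallel)$, where

$$F_R^\times=\sum g_{\alpha\beta'}\,g_{\alpha'\beta}\,(2-g_{\alpha\beta}-g_{\alpha'\beta'}),\qquad F_R^\parallel=\sum g_{\alpha\beta}\,g_{\alpha'\beta'}\,(2-g_{\alpha\beta'}-g_{\alpha'\beta}).\tag{13}$$

The sums run over $\alpha,\beta\in\{E,W\}$ and $\alpha',\beta'\in\{N,S\}$. Equation (12) gives the following values. The first two sums in the table run over all sixteen entries.

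| $R$ | $\sum\eta_\alpha\eta_\beta g_{\alpha\beta}$ | $\Gamma_R=\sum\eta_\alpha\eta_\beta g_{\alpha\beta}^2$ | $F_R^\times$ | $F_R^\parallel$ | $F_R=F_R^\times-F_R^\parallel$ |
|---|---|---|---|---|---|
| $(1,0)$ | $0$ | $-1/4$ | $27/8$ | $3$ | $3/8$ |
| $(1,1)$ | $0$ | $-3/4$ | $37/16$ | $2$ | $5/16$ |
| $(2,0)$ | $0$ | $3/4$ | $1/4$ | $0$ | $1/4$ |
| $(2,1)$ | $0$ | $1/8$ | $3/32$ | $0$ | $3/32$ |

All four $F_R$ are positive, so the coupling favors the same $Y$ in every cell. The free coefficients in Eq. (6) are now chosen to remove all other non-constant terms of order $\epsilon^4$.

*The $XX$ terms.* Their coefficient, divided by $\epsilon^4$, is $\frac18\Delta\sum\eta_\alpha\eta_\beta g_{\alpha\beta}+O(\theta^2)$. To first order, $\lambda$ and $w_R$ change $g$ by $\lambda g\bar g+w_R\bar g^2/2\Delta$. By the table, the coefficient is

$$\tfrac18\Delta\,\Gamma_R\Big(\frac{w_R}{2\Delta}-\lambda\Big)+O(\lambda^2+w_R^2).\tag{14}$$

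Since $\Gamma_R\ne0$, the implicit function theorem gives an analytic $w_R=2\Delta\lambda+O(\lambda^2)$ for which it vanishes exactly.

*The $ZX$ terms.* Let $\epsilon^4L_R$ be the coefficient of $Z_0X_R$ in Eq. (10). It satisfies $L_R=O(\lambda)$. It is even under axial reflections and odd under diagonal ones, so $L_{(1,1)}=0$.

By Eq. (9), the hole of copper $R$ occupies $j\sim R$ with weight $\epsilon^2(1+\eta_jX_R)/4$. The $v$ term therefore adds $\frac14\sum_{j\sim R}\eta_jv_j$ to $L_R$. This equals $(v_1+v_2)/4$, $v_2/4$ and $v_3/4$ for $R=(1,0)$, $(2,0)$ and $(2,1)$, and is zero for the other classes. Choose

$$v_1=4L_{(2,0)}-4L_{(1,0)},\qquad v_2=-4L_{(2,0)},\qquad v_3=-4L_{(2,1)} .\tag{15}$$

*The remaining terms.* Choose $z_R$ to cancel the $ZZ$ coefficient of Eq. (10), and $h$ to cancel the total term linear in $Z$. The terms linear in $X$ sum to zero by $C_4$ symmetry.

Now put $\epsilon=\lambda^2$, so that $\epsilon^6=\lambda^{12}$. The effective Hamiltonian on the torus is

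$$H_{\rm eff}={\rm const}-\sum_{\{r,r'\}}J_{r'-r}Y_rY_{r'}+O(\lambda^{11}),\qquad J_R=\frac{\Delta}{4}F_R\lambda^{10}\simeq F_R\,\frac{t_{pd}^2t_{sp}^2t_{pp}^2}{\Delta^5}.\tag{16}$$

## Transformation of the Hamiltonian

The error in Eq. (16) depends on the volume, so I use that equation only to identify Taylor coefficients. Uniform bounds come from local unitary transformations, following Ref. [10].

Say that an operator has support $\Omega\subset\mathbb Z^2$ if it involves only coppers in $\Omega$ and oxygens with both neighbors in $\Omega$. Supports are taken connected. For a sum of local terms define

$$\|\Phi\|_\kappa=\sup_r\sum_{\Omega\ni r}\|\Phi_\Omega\|\,e^{\kappa|\Omega|}.$$

Let $S$ have finite range. Its $n$-fold commutator with a term on $\Omega$ has at most $c^nn!\,e^{|\Omega|}$ non-zero pieces, each on at most $|\Omega|+cn$ sites. Hence, for any fixed $\kappa$ and sufficiently small local terms of $S$, the series for $e^S\Phi e^{-S}$ converges geometrically in $\|\cdot\|_\kappa$, with bound $c\|\Phi\|_{\kappa+1}$. All remainders below are estimated in this way.

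First decompose $K+H_2=\sum_mV_m$, where $[C,V_m]=mV_m$. The components have finite range and local size $O(\lambda)$. With $S_0=\sum_{m\ne0}V_m/(mU)$,

$$e^{S_0}He^{-S_0}=UC+H_1+V_0+O(\lambda/U),\tag{17}$$

and $\lambda/U\le\lambda^{11}$. On $C=0$, the operator $H_1+V_0$ is the projected Hamiltonian of the previous section.

Next conjugate with $S=\sum_{n=1}^{10}\lambda^nS_n$. At order $\lambda^n$ the transform of $H_1+V_0$ is $[S_n,H_1]+N_n$, where $N_n$ has finite range and involves only the earlier $S_i$. Decompose $N_n=\sum_kN_{n,k}$ with $[H_1,N_{n,k}]=kN_{n,k}$, and take $S_n=\sum_{k\ne0}N_{n,k}/k$. All these operators commute with $C$. The transformed Hamiltonian is

$$H'=UC+H_1+\sum_rD_r+\Phi,\qquad\|\Phi\|_\kappa\le c_\kappa\lambda^{11}.\tag{18}$$

Here $D_r=O(\lambda)$ is a polynomial in $\lambda$ of degree at most ten. It is supported in a square $\Omega_r$ of fixed size and commutes with $C$ and $H_1$. Every step respects the symmetries of $H$. The changes allowed in (iv) only add to $\Phi$, so (iv) needs no separate argument.

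On a fixed torus, $e^{-S}P$ is an isometry onto the low-energy subspace of the projected Hamiltonian, up to $O(\lambda^{11})$. So $\sum_rPD_rP$ agrees with Eq. (16) up to $O(\lambda^{11})$ and a conjugation by a unitary $1+O(\lambda)$. Equation (16) is a scalar below order $\lambda^{10}$, so this conjugation has no effect through that order. Therefore, exactly,

$$\sum_rPD_rP=\Big({\rm const}-\sum_{\{r,r'\}}J_{r'-r}Y_rY_{r'}\Big)P .\tag{19}$$

Call a site *good* if $(n_r,m_r)=(1,0)$, and *bad* otherwise. Writing $\Delta\sum_jn_j=\frac12\Delta\sum_rm_r$ shows that each bad site contributes at least $1$ to $UC+H_1$.

The operator $D_r$ commutes with the sum of those terms of $C+H_1$ that involve orbitals in its support. The kernel of that sum consists of the states in which all sites of $\Omega_r$ are good. Thus $D_r$ preserves this kernel, and acts there on the spins and orbitals of the coppers in $\Omega_r$.

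Expand this action in products of single-site Pauli matrices for spin and orbital. Extend each single-site identity as the identity, and each traceless matrix by zero when $n_r\ne1$. Call the result $\tilde D_r$, and let $\sigma_r\in\{0,\pm1\}$ be the extension of $Y_r$. Products of Pauli matrices are linearly independent, so Eq. (19) gives $\sum_r\tilde D_r={\rm const}-\sum J_{r'-r}\sigma_r\sigma_{r'}$ on the whole Fock space.

Put $Q_r=D_r-\tilde D_r$ and drop the constant. Then

$$H'=\mathcal E+\sum_rQ_r+\Phi,\qquad\mathcal E=UC+H_1+\sum_{\{r,r'\}}J_{r'-r}(1-\sigma_r\sigma_{r'}).\tag{20}$$

Three properties will be used:

- $\mathcal E$ is diagonal in the Fock basis built from $p$ and $(d\pm is)/\sqrt2$. Its terms are non-negative, and each fits in a $3\times3$ square.
- $\|Q_r\|\le c\lambda$, and $Q_r$ annihilates every configuration with no bad site in $\Omega_r$.
- Every $Q_r$ and $\Phi_\Omega$ is Hermitian, even in the fermions and invariant under $\mathcal T$.

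## The Circulating-Current Phase

The order is established by a contour expansion of the type developed for intermediate temperatures in Ref. [11]. Take a square $\Lambda$. Fix all outside sites to be good with $\sigma=+1$, and keep the $Q$ and $\Phi$ terms supported in $\Lambda$.

Expand ${\rm Tr}\,e^{-H'/T}$ in the imaginary-time Dyson series about $\mathcal E$. Each term is a periodic history of configurations, with insertions on sets $\Omega_1,\dots,\Omega_n$. Call a site *touched* if it lies in one of these sets. An untouched copper and its four oxygens do not change in time.

Call $r$ *regular* if all sites of the $5\times5$ square centered on it are untouched and good, with the same $\sigma$. A *contour* $\gamma$ is a connected component of the irregular sites, diagonal neighbors included, together with the signs on the adjoining regular regions.

Every insertion and every non-zero term of $\mathcal E$ belongs to a single contour. Even operators on disjoint sets commute, and their normalized traces factorize. After removing the spin factor $2^{|\Lambda|}$, the partition function is therefore a sum of products of contour weights $\zeta(\gamma)$.

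Reversing the time order of a history conjugates its weight, so $\zeta(\gamma)$ is real. Applying $\mathcal T$ conjugates the weight and reverses all signs. A contour and its sign-reversed copy thus have equal weights.

Working inward from the boundary, each contour can now be flipped so that its exterior sign is $+$. This is a weight-preserving bijection from families with matching signs to arbitrary non-touching families of such contours. The system is then a gas of polymers with only a hard-core interaction.

To bound the weights, fix a large $\kappa$ and suppose $T\le J/\kappa$, where $J=J_{(1,0)}$. In a history with the single contour $\gamma$, let $N$ count the untouched bad sites, together with the nearest-neighbor pairs of untouched good sites of opposite sign. Then

$$|\gamma|\le25\Big(N+\sum_i|\Omega_i|\Big),\qquad\mathcal E\ge2JN\ \text{ at all times}.$$

Half of the energy therefore supplies the factor

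$$e^{-\frac12\int\mathcal E\,d\tau}\le e^{-\kappa N}\le e^{-\kappa|\gamma|/25}\prod_ie^{\kappa|\Omega_i|}.\tag{21}$$

Take absolute values in what remains, and sum over all histories on $\gamma$ without restriction. The sum is at most $e^{-\kappa|\gamma|/25}\,{\rm Tr}\,e^{\mathcal M/T}$, where

$$\mathcal M=-\tfrac12\mathcal E+\sum_{\Omega_r\subset\gamma}e^{\kappa|\Omega_r|}|Q_r|+\sum_{\Omega\subset\gamma}e^{\kappa|\Omega|}|\Phi_\Omega| .\tag{22}$$

The bars on the operators denote entrywise absolute values.

A set $\Omega$ carries at most $256^{|\Omega|}<e^{6|\Omega|}$ configurations. In a given column of $\mathcal M$, the $Q$ terms sum to at most $c_\kappa\lambda$ times the number of bad sites. For small $\lambda$ this is at most $\mathcal E/2$. The $\Phi$ terms sum to at most $|\gamma|\,\|\Phi\|_{\kappa+6}$.

If $T\ge c_{\kappa+6}\lambda^{11}$, every column sum of $\mathcal M/T$ is thus at most $|\gamma|$. The off-diagonal entries are non-negative, so every column sum of $e^{\mathcal M/T}$ is at most $e^{|\gamma|}$. There are at most $2^{|\gamma|}$ sign assignments for a given set $\gamma$, and hence

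$$\sum_{\rm signs}|\zeta(\gamma)|\le\big(512\,e^{\,1-\kappa/25}\big)^{|\gamma|}\equiv e^{-a|\gamma|}.\tag{23}$$

The same bound holds for contours that reach the boundary.

I now use the Kotecký-Preiss theorem [12] in the following form. There is an absolute constant $a_0$ such that, if hard-core polymers on $\mathbb Z^2$ satisfy Eq. (23) with $a>a_0$, the logarithm of the partition function is an absolutely convergent sum over clusters of polymers. The clusters through a given site with total size at least $\ell\ge1$ contribute at most $e^{-(a-a_0)\ell}$.

To compute the average of a local observable, split it into $\mathcal T$-even and $\mathcal T$-odd Hermitian parts. Insert each at time zero and count its support as touched. The contour containing it obeys Eq. (23) up to a constant factor. For an odd observable, each surrounding contour that reverses the sign at its position acquires a factor $-1$, which does not affect the bound.

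Only clusters that meet or surround the observable contribute to its average. The limit $\Lambda\to\mathbb Z^2$ therefore exists and defines a translation-invariant state $\omega'_+$. A connected correlation requires clusters that link or surround both observables, so it decays exponentially with their separation.

For $\sigma_0$, which is diagonal, no insertion is needed. It equals $1$ unless a contour meets or surrounds the origin. Fixing $\kappa$ large enough gives

$$\omega'_+(\sigma_0)\ge1-c\,e^{-(a-a_0)}\ge0.95 .\tag{24}$$

The boundary condition is invariant under spin rotations, axial reflections and $C_4\mathcal T$, and so is $\omega'_+$. The opposite boundary condition gives $\omega'_-$, its image under either $\mathcal T$ or $C_4$.

As limits of finite-volume Gibbs states, $\omega'_\pm$ are KMS states of $H'$. Conjugation by $e^Se^{S_0}$ defines a symmetry-preserving automorphism with exponentially decaying tails, which carries the dynamics of $H$ to that of $H'$. Composing $\omega'_\pm$ with it gives the states $\omega_\pm$. This proves (i).

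For (iii), move the $J$ terms, including those that cross the boundary, from $\mathcal E$ into $\Phi$. Omit the signs from the definition of a regular site. Now $\|\Phi\|_{\kappa+6}\le c\lambda^{10}$ and $\mathcal E\ge N$, so Eq. (23) holds for $c\lambda^{10}\le T\le1/(2\kappa)$. The boundary sign affects only clusters that reach the boundary. Both signs therefore give the same limit, which is $\mathcal T$-invariant and carries no current.

## Currents in the Ordered Phase

It remains to show that the orbital order carries real currents on the bonds. The interactions commute with all occupation numbers. The current from a $p_y$ oxygen $j$ to an adjacent $p_x$ oxygen $k$ is therefore

$$\hat I=it_{pp}\sum_\sigma\big(p^\dagger_{k\sigma}p_{j\sigma}-p^\dagger_{j\sigma}p_{k\sigma}\big).$$

Let $r$ be their common copper, with orbital amplitudes $\psi_d,\psi_s$. By Eq. (9) its hole has amplitudes $\psi_k=\epsilon(\psi_d+\psi_s)/2$ and $\psi_j=\epsilon(\psi_d-\psi_s)/2$ on the two oxygens. To leading order the current is

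$$2t_{pp}\,{\rm Im}(\bar\psi_j\psi_k)=\tfrac12t_{pp}\,\epsilon^2\langle Y_r\rangle ,\tag{25}$$

which is of order $\lambda^5$.

Up to $O(\lambda^6)$, the transformed operator $\hat I'$ has fixed finite support, and its norm is $O(\lambda)$. Compare Taylor coefficients as in the derivation of Eq. (19). The compression of $\hat I'$ to states that are good throughout this support is then $\frac12t_{pp}\epsilon^2\sigma_r+O(\lambda^6)$.

Bad sites must be shown not to mask so small a quantity. Let $\rho$ be their density in $\omega'_\pm$. The properties listed after Eq. (20) give

$$H'_\Lambda\ge(1-c\lambda)N_{\rm bad}-c\lambda^{11}|\Lambda| .$$

The Gibbs variational principle, with a fully aligned good configuration as trial state, gives

$$\langle H'_\Lambda\rangle\le(c\lambda^{11}+T\ln256)\,|\Lambda| .$$

Hence $\rho\le c\lambda^{10}$ in the range (i). By the Cauchy-Schwarz inequality, compressing $\hat I'$ changes its average by at most $c\lambda\sqrt\rho=O(\lambda^6)$. Thus

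$$\omega_\pm(\hat I)=\tfrac12t_{pp}\,\epsilon^2\big[\omega'_\pm(\sigma_r)+O(\lambda)\big],\tag{26}$$

and Eq. (7) follows from Eq. (24).

Translations and axial reflections make all O-O currents equal. Each $p_x$ oxygen receives $4I$ from its four oxygen neighbors. A KMS state is stationary, so this current passes on to the two adjacent coppers, and by reflection symmetry each receives $2I$. The same argument applies to $p_y$ with the directions reversed. This proves (ii).

The transformations conserve particle number, so the filling is $1+O(\lambda^{10})$ holes per cell.

## Concluding remarks

Real hopping and repulsion between charges suffice to produce the $\Theta_I$ phase on the uniform CuO$_2$ lattice. Its ordering scale is $t_{pd}^2t_{sp}^2t_{pp}^2/\Delta^5$, which is even in $t_{pp}$ and does not involve spin.

The result is an existence theorem, and its parameters are far from those of the cuprates. The axial orbital is nearly degenerate with $d$, the short-range repulsions are very large, and the weaker ones are tuned to cancel competing quadrupolar couplings. The system is at integer filling. The proof does not reach temperatures below order $\lambda^{11}$, although that scale is a vanishing fraction of the ordering scale.

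Nothing here establishes the $d$-wave pseudo-gap, the quantum-critical point or the pairing proposed in Ref. [1]. Whether the phase continues into a doped metal, and whether it survives a large splitting between $d$ and $s$, remain open.
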